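\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\qed}{\hfill\ensuremath{\square}\medskip}
\newcommand{\pf}{\noindent{\sl Proof}. \ }
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gd}{\delta}
\newcommand{\Ge}{\epsilon}
\newcommand{\GO}{\Omega}
\newcommand{\GG}{\Gamma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ol}{\overline}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}
\title{The necessity of folded geometries for cloaking\\ in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
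A plasmonic structure obtained by unfolding a folded geometry cloaks by anomalous localized resonance in three dimensions. We prove the converse for structures with real analytic interfaces of arbitrary shape and piecewise analytic anisotropic permittivity. If such a structure has a critical region, or if it hides an object lying outside it at any algebraic rate in the loss parameter, then one of its interfaces is a fold. We also determine all invisible core-shell structures: they are exactly the pull-backs of the vacuum by folding maps. In particular, homogeneous materials with analytic interfaces never have a critical region, and an isotropic fold is always a spherical inversion. An explicit coated sphere shows that individual dipoles, in contrast, can be cloaked without a fold.
\end{abstract}

\section{Introduction}

A structure containing a material of negative permittivity may absorb unbounded power from nearby sources as the loss tends to zero, while its response to distant sources stays regular. We ask which structures in three dimensions can do this.

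Let $\GG\subset\R^3$ be the union of finitely many disjoint, closed, connected, real analytic surfaces, called the interfaces. Let $\GO_0$ be the unbounded component of $\R^3\setminus\GG$, and let $\GO=\R^3\setminus\ol{\GO_0}$. Let $A$ be a real symmetric matrix function which is analytic and positive definite up to the boundary in each component of $\R^3\setminus\GG$, with $A=I$ in $\GO_0$. Some of the bounded components are plasmonic, and $S$ denotes their union. For a loss parameter $0\le\Gd\le1$ the permittivity is
\beq
\Ge_\Gd=\begin{cases}(-1+i\Gd)A&\mbox{in }S,\\ A&\mbox{in }\R^3\setminus S.\end{cases}
\eeq
We call this an \emph{analytic structure}. It is a \emph{core-shell structure} if there are just two interfaces, $\GG_e=\p\GO$ and $\GG_i=\p D$ with $\ol D\subset\GO$, and $S=\GO\setminus\ol D$.

A source is a function $f\in L^2$ with compact support in $\GO_0$ and $\int f=0$. We denote its Newtonian potential by $F$. For $\Gd>0$ the quasistatic potential and the dissipated power are defined by
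\beq\label{eqn}
\nabla\cdot\Ge_\Gd\nabla V_\Gd=f\ \mbox{ in }\R^3,\qquad V_\Gd\to0\ \mbox{ at infinity},\qquad
E_\Gd=\Gd\int_SA\nabla V_\Gd\cdot\nabla\ol{V_\Gd}.
\eeq
Cloaking by anomalous localized resonance (CALR) occurs if $E_\Gd\to\infty$ and $V_\Gd/\sqrt{E_\Gd}\to0$ outside some ball as $\Gd\to0$.

The resonance was discovered in \cite{NMM} and the cloaking in \cite{MN}. A coated disk has a critical radius: the power is unbounded whenever $F$ fails to extend harmonically from $\GO$ up to that radius, and it is bounded for sources beyond it \cite{A1}; see also \cite{KLSW}. A coated sphere with constant isotropic permittivities does not cloak \cite{A2}. Ammari, Ciraolo, Kang, Lee and Milton \cite{A3} recovered a critical radius in three dimensions with a variable anisotropic shell, obtained by unfolding a folded geometry \cite{LP,MNMCJ}. Nguyen extended this to doubly complementary media of general shape \cite{N1}, and proved that complementary media can hide objects as well as sources \cite{N2,N3,N4}. All these constructions contain an interface of the following kind.

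\medskip
\noindent{\bf Definition.} An interface $\GG_j$ is a \emph{fold} if $S$ lies on exactly one side of it, and there is an analytic diffeomorphism $\Phi$ from a collar of $\GG_j$ in $S$ onto a collar on the other side such that
\beq\label{fold}
\Phi=\mathrm{id}\ \mbox{ on }\GG_j,\qquad A\circ\Phi=|\det\nabla\Phi|^{-1}\,\nabla\Phi\,A\,\nabla\Phi^t .
\eeq

In three dimensions $\nabla\cdot A\nabla u=0$ is the Laplace equation of the metric $g=(\det A)A^{-1}$, and (\ref{fold}) says that $\Phi$ is an isometry. This is a very restrictive condition, so it is natural to ask whether it can be avoided.

The results known to us that exclude resonance rest on ellipticity or on a sign condition. They cover strictly convex interfaces between homogeneous isotropic media \cite{Ola,KLO,AKMN}, and media which satisfy the complementing condition or differ from their reflection by a definite matrix \cite{N5}. On this evidence Nguyen \cite{N5} put forward the principle that complementarity is necessary for resonance. For a general structure, even a homogeneous torus, the Neumann--Poincar\'e operator is not elliptic and those methods do not apply. In fact the principle fails for individual sources: in the appendix we give a coated sphere without a fold for which CALR occurs for dipoles. The purpose of this paper is to prove that it holds for critical regions, for the cloaking of objects, and for invisibility.

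Call an open set $U\supset\GO$ an \emph{enlargement} of $\GO$ if $U\not\subset\ol\GO$ and each component of $U$ meets $\GO$. We write $B_R=\{|x|<R\}$.

\begin{thm}\label{T1}
\begin{itemize}
\item[(i)] Suppose that an analytic structure has a critical region, in the following sense. There are exponents $\beta\le0$ and $\alpha>\beta$, a radius $R$ and an enlargement $U$ such that
\begin{itemize}
\item[(a)] $E_\Gd=O(\Gd^\alpha)$ for every source supported outside $B_R$;
\item[(b)] $\limsup_{\Gd\to0}\Gd^{-\beta}E_\Gd=\infty$ for every source such that $F|_\GO$ has no harmonic extension to $U$.
\end{itemize}
Then one of the interfaces is a fold.
\item[(ii)] If a component of $\p\GO$ is a fold, then (b) holds with $\beta=0$ for some enlargement $U$.
\end{itemize}
\end{thm}

The folded sphere of \cite{A3} satisfies (a) and (b) with $\alpha=1$, $\beta=0$ and $U$ the ball of critical radius.

Next we place an object outside the structure. Let $B$ be a ball with $\ol B\subset\GO_0$. Let $Q\ge0$ be a bounded measurable real symmetric matrix function supported in $B$, with $Q\ge cI$ on some ball $B_0$ for some $c>0$. Let $V_\Gd^Q$ solve (\ref{eqn}) with $\Ge_\Gd+Q$ in place of $\Ge_\Gd$.

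\begin{thm}\label{T2}
Let $V^*_\Gd$ stand either for $V_\Gd$ or for $F$, and let $\ol\GO\cup\ol B\subset B_R$. Suppose that for some $\alpha>0$
\beq\label{hide}
\|V_\Gd^Q-V_\Gd^*\|_{L^2(B_{R+1}\setminus B_R)}=O(\Gd^\alpha)
\eeq
for every source supported outside $B_R$. Then one of the interfaces is a fold.
\end{thm}

The structure may depend on the object, so the theorem applies to cloaking by an anti-object as well as to cloaking by resonance.

We say that a structure is \emph{invisible} if there is $R$ such that, for every source supported outside $B_R$, $\nabla V_\Gd$ stays bounded in $L^2(\R^3)$ and $V_\Gd\to F$ outside $B_R$ as $\Gd\to0$. For this property we obtain a global classification.

\begin{thm}\label{T3}
An analytic core-shell structure is invisible if and only if there is a continuous map $\Psi:\R^3\to\R^3$, equal to the identity on $\GO_0$ and analytic on $\ol S$ and on $\ol D$, such that $\det\nabla\Psi<0$ on $\ol S$, $\det\nabla\Psi>0$ on $\ol D$, and
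\beq\label{pull}
\Ge_0=(\det\nabla\Psi)\,(\nabla\Psi^t\nabla\Psi)^{-1}.
\eeq
In that case both interfaces are folds and the structure has a critical region.
\end{thm}

Thus the construction of \cite{A3}, with an arbitrary folding map in place of the radial one, produces all invisible analytic core-shell structures.

\begin{cor}\label{C1}
\begin{itemize}
\item[(i)] If $A$ is a constant matrix in each component, then the structure has no critical region and (\ref{hide}) fails for every $Q$ as above, whatever the shapes of the analytic interfaces.
\item[(ii)] If $A=a(x)I$ on both sides of a fold, then the fold is a sphere $|x-x_0|=r$, $\Phi$ is the inversion in it, and $a(x)=r^2|x-x_0|^{-2}a(\Phi(x))$ near it.
\end{itemize}
\end{cor}

Indeed, in case (i) an isometry $\Phi$ would be affine, and an affine map fixing a closed surface pointwise is the identity. In case (ii) $\Phi$ is conformal, hence a M\"obius transformation by Liouville's theorem. A nontrivial M\"obius transformation fixing a closed surface pointwise is an inversion. So the profile of the spherical lens of Pendry and Ramakrishna \cite{PR} is forced by isotropy.

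Theorem \ref{T1}(ii) and the sufficiency in Theorem \ref{T3} follow known arguments \cite{LP,MNMCJ,N1,N5} and are included for completeness. The necessity statements are the new results. Their proofs use analyticity in an essential way, and we make no claim about interfaces or coefficients that are only smooth. Theorems \ref{T1}(i) and \ref{T2} do not say which interface is the fold.

All three theorems rest on Proposition \ref{key}. Without a fold the lossless problem may have an infinite-dimensional kernel, and we have no lower bound on its nonzero eigenvalues. We show that it can nevertheless be solved with error $e^{-Mn}$ and at cost $e^{o(n)}$, for any $M$, after imposing only $o(n^2)$ linear conditions on the data. There are $(n+1)^2$ independent harmonic polynomials of degree at most $n$, so many incident fields satisfy these conditions.

\section{The lossless problem in the absence of folds}

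Let $\cP_n$ be the space of harmonic polynomials of degree at most $n$. On $\cP_n$ the $L^2$ norms over two fixed bounded open sets are comparable up to a factor $e^{Cn}$. Constants $C,c>0$ may change from line to line and never depend on $n$ or $\Gd$. We use the following published results.

\begin{itemize}
\item[(F1)] \emph{Analytic regularity} \cite{MoN}. Solutions of $\nabla\cdot A\nabla v=0$ with analytic Dirichlet data are analytic up to the boundary. If $v$ is a solution in a fixed one-sided collar of an interface and vanishes on that interface, then its conormal derivative $\mu$ satisfies $|\p^\gamma\mu|\le C^{|\gamma|+1}\gamma!\,\|v\|_{H^1}$ in a fixed finite atlas.

\item[(F2)] \emph{Boundary determination} \cite[Section 1]{LeU}. The Dirichlet-to-Neumann map, which gives the outward conormal derivative on an interface, is a classical pseudodifferential operator of order one with positive principal symbol. The homogeneous terms of its symbol are given by a local recursion, and are analytic for $\xi\ne0$ in our setting. In dimension three they determine the Taylor series of $g$ in boundary normal coordinates. Hence, if the maps of two analytic media on the same surface differ by a smoothing operator, then matching the boundary normal coordinates gives an analytic isometry between collars which fixes the surface pointwise.

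\item[(F3)] \emph{Local Weyl law} \cite[Section 29.1]{H}. Let $\Pi_L$ be the spectral projection of $-\Delta_\GG$ for $[0,L^2]$. If $\mathsf R$ is a classical operator of order zero with principal symbol $\rho$, then the Hilbert--Schmidt norm on $L^2(\GG)$ satisfies
$$L^{-2}\|\Pi_L\mathsf R\|_{HS}^2\to(2\pi)^{-2}\int_{|\xi|<1}|\rho|^2\,dx\,d\xi\quad\mbox{as }L\to\infty.$$

\item[(F4)] \emph{Harmonic approximation} \cite{An,BL}. Let $\mathcal C\subset\R^3$ be compact with connected complement, and let $W$ be a neighborhood of $\mathcal C$. There is $q<1$ such that $\limsup_n\mathrm{dist}_{C(\mathcal C)}(u,\cP_n)^{1/n}\le q$ for every $u$ harmonic in $W$. By uniform boundedness, this distance is then at most $Ce^{-cn}\|u\|_{L^2(W)}$.
\end{itemize}

We first reduce (\ref{eqn}) to the interfaces. For a matrix function $G$ put $a_G(u,w)=\int_{\R^3}G\nabla u\cdot\nabla w$. For $\phi\in H^{1/2}(\GG)$ let $\cE\phi$ solve $\nabla\cdot A\nabla u=0$ off $\GG$, with trace $\phi$ and decay at infinity. Let $H$ be $H^{1/2}(\GG)$ with the inner product below, and define the Neumann--Poincar\'e-type operator $K$ by
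$$
(\phi,\psi)=a_A(\cE\phi,\ol{\cE\psi}),\qquad (K\phi,\psi)=a_{\Ge_0}(\cE\phi,\ol{\cE\psi}).
$$
Then $K$ is self-adjoint and $\|K\|\le1$. Testing (\ref{eqn}) with $\ol{\cE\psi}$ shows that $\phi_\Gd=V_\Gd|_\GG$ satisfies
\beq\label{red}
K_\Gd\phi_\Gd=b,\qquad K_\Gd:=K+\tfrac{i\Gd}2(1-K),
\eeq
where
\beq\label{bdef}
(b,\psi)=-\int f\,\ol{\cE\psi}=\int_{\p\GO}\p_\nu\big(F-\cE(F|_\GG)\big)\,\ol\psi .
\eeq
Here $\nu$ points into $\GO_0$ and the derivative is taken from $\GO_0$. So $b$ and $E_\Gd$ depend only on the harmonic function $h=F$ near $\ol\GO$, and we write $b[h]$ and $E_\Gd[h]$. Every function $h$ harmonic near $\ol\GO$ arises in this way, from the source $\Delta(\chi h)$ with a cutoff $\chi$ equal to $1$ near $\ol\GO$. By the spectral theorem,
\beq\label{triv}
\|K_\Gd^{-1}K\|\le1,\qquad\|K_\Gd^{-1}\|\le4/\Gd,\qquad E_\Gd\le\Gd\|\phi_\Gd\|^2 .
\eeq

More generally, let $\GG'$ be any union of interfaces. Let $H'\subset H$ consist of the functions vanishing on $\GG\setminus\GG'$, and let $K'$ be the compression of $K$ to $H'$.

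We need a space of analytic functions on which $K'$ acts with no loss in the radius of analyticity. We use a norm of the type introduced by Nelson \cite{Ne}. Let $X_1,X_2,X_3$ be the tangential projections on $\GG$ of the coordinate vector fields, so that $\Delta_\GG=\sum X_a^2$. For a word $I=(a_1,\dots,a_k)$ put $X_I=X_{a_1}\cdots X_{a_k}$, and for $s>0$ set
\beq\label{norm}
[\phi]_k=\frac{s^k}{k!}\Big(\sum_{|I|=k}\|X_I\phi\|^2\Big)^{1/2},\qquad\|\phi\|_s^2=\sum_{k\ge0}[\phi]_k^2 .
\eeq
The smooth $\phi\in H'$ with $\|\phi\|_s<\infty$ form a Hilbert space $\cA_s$, compactly embedded in $H'$.

\begin{lem}\label{L1}
Let $C_0>0$. For every sufficiently small $s$ the following hold.
\begin{itemize}
\item[(i)] $\|(1-\Pi_L)\phi\|\le Ce^{-cL}\|\phi\|_s$.
\item[(ii)] $K'$ is bounded on $\cA_s$.
\item[(iii)] If $|\p^\gamma\mu|\le C_0^{|\gamma|+1}\gamma!$ on $\GG'$, and $b\in H'$ is defined by $(b,\psi)=\int_{\GG'}\mu\ol\psi$ for $\psi\in H'$, then $\|b\|_s\le C$.
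\end{itemize}
\end{lem}

\pf We have $\|\Delta_\GG^k\phi\|\le3^{k/2}(2k)!\,s^{-2k}\|\phi\|_s$. Hence $\|\cosh(\frac s2\sqrt{-\Delta_\GG})\phi\|\le C\|\phi\|_s$, which gives (i).

Extend the Cartesian components of $X_a$ harmonically to each component of $\R^3\setminus\GG$, with decay at infinity. The extended fields are tangent to $\GG$, and they satisfy $|\p^\gamma X_a|\le C^{|\gamma|+1}\gamma!$ off $\GG$ by (F1). Let $\cD$ be the space of continuous functions on $\R^3$ which are smooth up to the boundary in each component and satisfy $\p^\gamma u=O(|x|^{-1-|\gamma|})$. Give it the norm $\|u\|=a_A(u,\ol u)^{1/2}$. The fields preserve $\cD$, and they act on linear functionals on $\cD$ by $(X\ell)(w)=-\ell(Xw)$. Formula (\ref{norm}) thus defines $\|u\|_s$ for $u\in\cD$ and, with the dual norm, $\|\ell\|_s$. By the Dirichlet principle $\|u|_\GG\|_s\le\|u\|_s$.

Put $L_Gu=a_G(u,\cdot)$. Since $X=X_a$ is tangent to $\GG$, the divergence of $(G\nabla u\cdot\nabla w)X$ integrates to zero over each component. This gives
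$$
XL_G=L_GX+L_{G_X},\qquad G_X=XG+(\nabla\cdot X)G-(\nabla X)G-G(\nabla X)^t .
$$
Iterating, for $G=A$ or $G=\Ge_0$ we obtain
\beq\label{leib}
X_IL_Gu=\sum_{J\subset I}L_{G_J}X_{I\setminus J}u,\qquad\|G_J\|_{L^\infty}\le C^{|J|+1}|J|!\,,
\eeq
where $J$ runs over the subwords of $I$ and the bound follows from Cauchy's estimates. There are $\binom kl$ positions for a subword of length $l$ in a word of length $k$. So the terms with $|J|=l$ contribute at most $C(Cs)^l[u]_{k-l}$ to $[L_Gu]_k$. For small $s$, Young's inequality gives
\beq\label{Lbd}
\|L_Gu\|_s\le C\|u\|_s .
\eeq

Let $\GG''$ be a union of interfaces, possibly empty. Let $\cD''\subset\cD$ consist of the functions vanishing on $\GG''$; the fields preserve this subspace. Suppose that $v\in\cD$ and $L_Av=\ell$ on $\cD''$, and let $\phi=1_{\GG''}v|_\GG$. By (\ref{leib}),
$$L_AX_Iv=\ell_I:=X_I\ell-\sum_{J\ne\emptyset}L_{A_J}X_{I\setminus J}v\quad\mbox{on }\cD''.$$
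Testing with the conjugate of $X_Iv-\cE X_I\phi\in\cD''$ gives $\|X_Iv\|\le\|\ell_I\|+2\|X_I\phi\|$. Therefore
$$[v]_k\le[\ell]_k+2[\phi]_k+\sum_{l=1}^kC(Cs)^l[v]_{k-l}.$$
Choose $s$ so that $\sum_{l\ge1}C(Cs)^l\le1/2$. Applying Young's inequality on $0\le k\le k_0$ and letting $k_0\to\infty$, we get
\beq\label{apr}
\|v\|_s\le2\|\ell\|_s+4\|\phi\|_s .
\eeq

With $\GG''=\GG$ this gives $\|\cE\phi\|_s\le4\|\phi\|_s$. Now take $\GG''=\GG\setminus\GG'$. The inner product of $H'$ is given by an invertible elliptic operator on $\GG'$, so $K'\phi$ and $b$ are smooth for $\phi\in\cA_s$. The function $v=\cE K'\phi$ satisfies $L_Av=L_{\Ge_0}\cE\phi$ on $\cD''$, so (\ref{Lbd}) and (\ref{apr}) prove (ii). The function $v=\cE b$ satisfies $L_Av=\mu\,d\sigma$ on $\cD''$. Since $X(\mu\,d\sigma)=(X\mu+\mu\,\mathrm{div}_\GG X)\,d\sigma$, Cauchy's estimates give $\|\mu\,d\sigma\|_s\le C$ for small $s$. This proves (iii). \qed

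By (\ref{bdef}), (F1) and (iii), for any neighborhood $U'$ of $\ol\GO$ and all small $s$ we have
\beq\label{bh}
\|b[h]\|_s\le C\|h\|_{L^2(U')}\quad\mbox{for $h$ harmonic in }U'.
\eeq
The next lemma is the only place where the absence of folds enters.

\begin{lem}\label{L2}
Suppose that no component of $\GG'$ is a fold. Let $M,\gamma>0$, and let $Y_n\subset\cA_s$ be subspaces on which $\|\phi\|_s\le e^{Mn}\|\phi\|$. Then $\dim Y_n=O(n^2)$. If also $\|K'\phi\|\le e^{-\gamma n}\|\phi\|$ on $Y_n$, then $\dim Y_n=o(n^2)$.
\end{lem}

\pf By Lemma \ref{L1}(i) there is $C_M$ such that $\|(1-\Pi_L)\phi\|\le Ce^{-n}\|\phi\|$ on $Y_n$ for $L=C_Mn$. So $\Pi_L$ is injective on $Y_n$ for large $n$, which proves the first claim. For the second we may replace $Y_n$ by $\Pi_LY_n$ and decrease $\gamma$. So assume that $\Pi_L\phi=\phi$ on $Y_n$.

Define the operator $P$ on $\GG'$ by $\int_{\GG'}(P\phi)\ol\psi=(K'\phi,\psi)$. Its blocks between different interfaces are smoothing. Its block on $\GG_j$ is $\pm\Lambda_1\pm\Lambda_2$, where $\Lambda_1,\Lambda_2$ are the Dirichlet-to-Neumann maps of the two sides, each taken with the sign of the permittivity. This block is not smoothing: for equal signs it is elliptic, and for opposite signs (F2) would otherwise make $\GG_j$ a fold. So it has an exact order $k_j\in\mathbb Z$ and a principal symbol $p\not\equiv0$. Since $p$ is analytic on the connected manifold $T^*\GG_j\setminus0$, it is nonzero almost everywhere.

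For $\kappa>0$ let $\mathsf G$ be an operator which has order $-k_j$ and principal symbol $\ol p/(|p|^2+\kappa|\xi|^{2k_j})$ on each $\GG_j$. Then $\mathsf R=1-\mathsf GP$ has order zero and principal symbol
$$\rho_\kappa=\frac{\kappa|\xi|^{2k_j}}{|p|^2+\kappa|\xi|^{2k_j}}.$$
For $\phi\in Y_n$ and large $n$,
$$\|\phi-\Pi_L\mathsf R\phi\|_{L^2}=\|\Pi_L\mathsf GP\phi\|_{L^2}\le C_\kappa L^Ce^{-\gamma n}\|\phi\|_{L^2}\le\tfrac12\|\phi\|_{L^2}.$$
Summing over an $L^2$-orthonormal basis of $Y_n$ gives $\dim Y_n\le4\|\Pi_L\mathsf R\|_{HS}^2$. By (F3),
$$\limsup_{n\to\infty} n^{-2}\dim Y_n\le C_M^2\int_{|\xi|<1}\rho_\kappa^2\,dx\,d\xi .$$
The right side tends to zero as $\kappa\to0$, by dominated convergence. \qed

Lemma \ref{L2} says nothing about resonant modes of frequency much larger than $n$, which analytic data may also excite. We control them by computing one determinant in two different inner products.

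\begin{prop}\label{key}
Suppose that no component of $\GG'$ is a fold, and fix $s$ as in Lemma \ref{L1}. Let $M\ge1$ and $0<\eta\le1$. For all large $n$ there is a subspace $Z_n\subset\cA_s$ of codimension at most $\eta n^2$ such that each $b\in Z_n$ can be written as
\beq\label{dec}
b=K'\phi+r,\qquad\|\phi\|\le e^{\eta n}\|b\|_s,\qquad\|r\|\le e^{-Mn}\|b\|_s,
\eeq
with $\phi\in H'$. In particular, if $\GG'=\GG$, then
\beq\label{tame}
\|K_\Gd^{-1}b\|\le5e^{\eta n}\|b\|_s\quad\mbox{for }b\in Z_n,\quad e^{-Mn}\le\Gd\le1 .
\eeq
\end{prop}

\pf Since the embedding $\cA_s\subset H'$ is compact, $\cA_s$ has an orthogonal basis $(e_j)$ which is orthonormal in $H'$, with $\|e_j\|_s\to\infty$. Put $\tau=e^{-(M+2)n}$, and let $Y$ be the span of those $e_j$ for which $\|e_j\|_s\le1/\tau$. The coordinate projection $\varpi:\cA_s\to Y$ is orthogonal for both inner products, and
\beq\label{tail}
\|(1-\varpi)\phi\|\le\tau\|\phi\|_s .
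\eeq
By Lemma \ref{L2}, $d:=\dim Y=O(n^2)$. Consider
$$T=\varpi (K')^2+\tau:\ Y\to Y.$$

In the inner product of $H'$ this operator is self-adjoint, and $(T\phi,\phi)=\|K'\phi\|^2+\tau\|\phi\|^2$. Its eigenvalues are at least $\tau$. By Lemma \ref{L2}, for each $\gamma>0$ only $o(n^2)$ of them are less than $e^{-2\gamma n}$. Thus $\log\det T\ge-2\gamma nd-o(n^3)$, and since $\gamma$ is arbitrary,
\beq\label{det}
\log\det T\ge-o(n^3).
\eeq

In the inner product of $\cA_s$ the singular values of $T$ are bounded by a constant $C\ge1$, by Lemma \ref{L1}(ii), and their product is again $\det T$. If $d'$ of them are less than $e^{-\eta n/2}$, then $\log\det T\le d\log C-d'\eta n/2$. By (\ref{det}), $d'=o(n^2)$. So there is a subspace $Y'\subset Y$ of codimension $o(n^2)$ on which $\|T^{-1}y\|_s\le e^{\eta n/2}\|y\|_s$.

Let $Z_n=\varpi^{-1}(Y')$. For $b\in Z_n$ put $\psi=T^{-1}\varpi b$ and $\phi=K'\psi$. Then $\|\phi\|\le\|\psi\|_s\le e^{\eta n/2}\|b\|_s$, and
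$$r=b-K'\phi=(1-\varpi)\big(b-(K')^2\psi\big)+\tau\psi .$$
By (\ref{tail}) and Lemma \ref{L1}(ii), $\|r\|\le C\tau e^{\eta n/2}\|b\|_s$. This proves (\ref{dec}), and (\ref{tame}) follows from (\ref{triv}). \qed

In the next three sections $R$ is increased if necessary so that $\ol\GO\subset B_R$. We fix $\chi_R\in C_c^\infty(B_{R+3})$ equal to $1$ on $B_{R+2}$. To a function $h$ harmonic in $B_{R+4}$ we associate the distant source $\Delta(\chi_Rh)$, whose Newtonian potential is $\chi_Rh$.

\section{Proof of Theorem \ref{T1}}

\noindent(i) Assume (a) and (b), and suppose that there is no fold. Choose a ball $B'$ with $\ol{B'}\subset U\cap\GO_0$. Choose a thin tubular neighborhood $U'$ of $\ol\GO$ whose closure misses $\ol{B'}$. Then $\mathcal C=\ol{U'}\cup\ol{B'}$ has connected complement. Fix $s$ so that Lemma \ref{L1} and (\ref{bh}) hold, with $\GG'=\GG$.

We first make the hypotheses uniform. Each $E_\Gd[\,\cdot\,]^{1/2}$ is a continuous seminorm on the harmonic functions in $L^2(U')$. By (a) and uniform boundedness,
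\beq\label{far}
E_\Gd[h]\le C\Gd^\alpha\|h\|^2_{L^2(B_{R+4})}\quad\mbox{for $h$ harmonic in }B_{R+4}.
\eeq
The harmonic functions in $U'$ for which
$$\|h\|_*:=\|h\|_{L^2(U')}+\sup_{0<\Gd\le1}\big(\Gd^{-\beta}E_\Gd[h]\big)^{1/2}$$
is finite form a Banach space. By (b), for each of them $h|_\GO$ has a harmonic extension $\tilde h$ to $U$, which is unique. By the closed graph theorem $\|\tilde h\|_{L^2(B')}\le C\|h\|_*$. In particular,
\beq\label{near}
\|h\|_{L^2(B')}\le C\|h\|_*\quad\mbox{for all harmonic polynomials }h.
\eeq

We now construct polynomials which violate (\ref{near}). For $q\in\cP_n$ let $\tilde q$ be equal to $q$ near $\ol{B'}$ and to $0$ near $\ol{U'}$. Let $h_q$ be the $L^2(\mathcal C)$-orthogonal projection of $\tilde q$ onto $\cP_{kn}$. By (F4), if the integer $k$ is large enough, then $\|h_q-\tilde q\|_{L^2(\mathcal C)}\le\frac12e^{-n}\|q\|_{L^2(B')}$ for all large $n$. So the $h_q$ form a space of dimension $(n+1)^2$ on which
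\beq\label{space}
\|h\|_{L^2(U')}\le e^{-n}\|h\|_{L^2(B')},\qquad\|h\|_{L^2(B_{R+4})}\le e^{C_1n}\|h\|_{L^2(B')} .
\eeq

Apply Proposition \ref{key} with $\eta=1/2$ and $(\alpha-\beta)M>2C_1$. For large $n$ this space contains some $h$ with $b[h]\in Z_n$ and $\|h\|_{L^2(B')}=1$. If $\Gd\ge e^{-Mn}$, then (\ref{triv}), (\ref{bh}), (\ref{tame}) and (\ref{space}) give $\Gd^{-\beta}E_\Gd[h]\le Ce^{-n}$. If $\Gd\le e^{-Mn}$, then (\ref{far}) gives
$$\Gd^{-\beta}E_\Gd[h]\le Ce^{(2C_1-(\alpha-\beta)M)n}.$$
Hence $\|h\|_*\to0$ as $n\to\infty$, contradicting (\ref{near}).

\medskip
\noindent(ii) Let the fold $\GG_j$ bound the component $\GO_j$ of $\GO$, and let $N\subset\GO_0$ be the image of $\Phi$. Suppose that $E_\Gd$ is bounded. The real part of the energy identity for (\ref{eqn}) then gives $\|\nabla V_\Gd\|_{L^2(\R^3)}\le C\Gd^{-1/2}$.

Consider the function equal to $F$ in $\GO_j$ and to $F-V_\Gd+V_\Gd\circ\Phi^{-1}$ in $N$. It is harmonic on both sides of $\GG_j$ and its two traces agree. The jump of its normal derivative is $-i\Gd\,\nu\cdot A\nabla V_\Gd|_S$, which is $O(\Gd^{1/2})$ in $H^{-1/2}(\GG_j)$. Subtracting the single layer potential of this jump, we obtain a function $W_\Gd$ harmonic in $U_1=\ol{\GO_j}\cup N$ with
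$$\|W_\Gd-F\|_{L^2(\GO_j)}\le C\Gd^{1/2},\qquad\|W_\Gd\|_{L^2(U_1)}\le C\Gd^{-1/2}.$$

Choose $r$ so small that the balls of radius $r$ tangent to $\GG_j$ from inside lie in $\GO_j$ and their doubles lie in $U_1$. The logarithm of the $L^2$ norm of a harmonic function on concentric balls is a convex function of the logarithm of the radius. Hence on the concentric balls of radius $2^{1/3}r$,
$$\|W_\Gd-W_{\Gd/2}\|_{L^2}\le C(\Gd^{1/2})^{2/3}(\Gd^{-1/2})^{1/3}=C\Gd^{1/6}.$$
So $W_{2^{-k}}$ converges in these balls, and the limit extends $F|_{\GO_j}$ harmonically. The union $U$ of $\GO$ and these balls does not depend on $f$, and it satisfies (b) with $\beta=0$. \qed

\section{Proof of Theorem \ref{T2}}

Suppose that (\ref{hide}) holds and that there is no fold. Let $B'$ be a slightly larger ball concentric with $B$, and let $U'$ be a neighborhood of $\ol\GO$, chosen so that their closures are disjoint and lie in $B_R$. Fix $s$ so that Lemma \ref{L1} and (\ref{bh}) hold. Put $\Gd=e^{-Mn}$, where $M$ will be chosen at the end.

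We use the sources $\Delta(\chi_Rh)$ with $h\in\cP_n$ and $\|h\|_{L^2(B_{R+4})}=1$. By uniform boundedness, (\ref{hide}) holds uniformly for them. Let $w$ be the decaying solution of
$$\Delta w=-\nabla\cdot(Q\nabla V_\Gd^Q)\quad\mbox{in }\R^3.$$
Then $V_\Gd^Q$ solves the problem without the object, for a source whose Newtonian potential is $F+w$. Hence $V^Q_\Gd|_\GG=K_\Gd^{-1}b[h+w]$, and
$$V_\Gd^Q=F+w+z,$$
where $z$ is harmonic in $\GO_0$ and decays at infinity.

Impose the following linear conditions on $h$: $h(0)=0$; $b[h]\in Z_n$; $b[h+w]\in Z_n$; and the multipole expansion of $w$ about the center of $B$ has no terms of degree less than $n/2$. For $\eta\le1/4$ their number is at most $1+n^2/2+(n/2+1)^2<(n+1)^2$, so they can be satisfied.

The last condition gives $\|w\|_{L^2(U')}\le Ce^{-c_0n}\|\nabla V^Q_\Gd\|_{L^2}$, with $c_0>0$ depending only on $B$ and $B'$. Fix $\eta<\min(c_0,1/4)$. The Dirichlet problems in the components of $\R^3\setminus\GG$ are coercive, so (\ref{bh}) and (\ref{tame}) give
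$$\|\nabla V_\Gd^Q\|_{L^2}\le C\big(1+\|V^Q_\Gd|_\GG\|\big)\le Ce^{\eta n}\big(1+e^{-c_0n}\|\nabla V_\Gd^Q\|_{L^2}\big).$$
For large $n$ the last term can be absorbed. Using also $b[h]\in Z_n$, we see that the gradients of $V_\Gd^Q$, $V_\Gd$, $w$ and $z$ are all $O(e^n)$ in $L^2(\R^3)$.

Call a quantity \emph{small} if it is $O(e^{Cn}\Gd^\theta)$ with $C$ and $\theta>0$ independent of $M$. We use two standard facts. First, by the three-sphere inequality, a harmonic function of size $O(e^n)$ in a fixed connected open set which is small on one ball is small, with its gradient, on every compact subset. Second, by Green's formula, if a harmonic function is small in a spherical shell, then so are its regular part and its decaying part in a smaller shell.

The function $V^Q_\Gd-V^*_\Gd$ is harmonic in the connected set $\GO_0\setminus\ol B$ and small in $B_{R+1}\setminus B_R$. So it is small near $\p B'$. It differs from $w$ by a function harmonic in $\GO_0$, so $w$ and $\nabla w$ are small on $\p B'$. Let $u=h+z$, which is harmonic in $\GO_0$ and equals $V_\Gd^Q-w$ in $B'$. Testing the equation for $w$ with $\ol w$ in $\R^3$, and with $\ol u$ in $B'$, we get
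$$
\int Q\nabla V_\Gd^Q\cdot\nabla\ol{V_\Gd^Q}+\int_{\R^3}|\nabla w|^2=\int Q\nabla V_\Gd^Q\cdot\nabla\ol u=\int_{\p B'}(\ol u\,\p_\nu w-w\,\p_\nu\ol u).
$$
The right side is small, so $\nabla u=\nabla V^Q_\Gd-\nabla w$ is small in $B_0$. Therefore $\nabla u$ is small in $B_{R+1}\setminus B_R$, and its regular part $\nabla h$ is small in a smaller shell. Since $h\in\cP_n$ and $h(0)=0$, it follows that
$$1=\|h\|_{L^2(B_{R+4})}=O\big(e^{(C-\theta M)n}\big).$$
This is false for $M>C/\theta$ and large $n$. \qed

\section{Proof of Theorem \ref{T3}}

Suppose that (\ref{pull}) holds, and take $R$ with $\ol\GO\cup\Psi(\ol\GO)\subset B_R$. For a source outside $B_R$ put $V_0=F\circ\Psi$. Then
$$\Ge_0\nabla V_0=(\det\nabla\Psi)(\nabla\Psi)^{-1}(\nabla F)\circ\Psi .$$
This field is divergence free in $S$ and in $D$ by the Piola identity. Its normal component on an interface involves only tangential derivatives of $\Psi$, so it is continuous. Thus $V_0$ solves the lossless problem, and $b=K\phi_0$ with $\phi_0=V_0|_\GG$.

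By the spectral theorem, $\phi_\Gd=K_\Gd^{-1}K\phi_0$ converges to $\phi_0-\psi$ for some $\psi\in\ker K$. The data of all distant sources lie in the range of $K$, so they are orthogonal to $\psi$. By (\ref{bdef}), $\cE\psi$ is constant near infinity, and hence vanishes in $\GO_0$. So the structure is invisible, and (a) holds with $\alpha=1$. The map $\Psi$ is a local isometry from $g$ to the Euclidean metric, and its orientation changes across each interface. Hence both interfaces are folds, and (b) follows from Theorem \ref{T1}(ii).

\medskip
Conversely, suppose that the structure is invisible. For a harmonic polynomial $h$ let $u_h$ be a weak limit of $V_\Gd$ for the source $\Delta(\chi_Rh)$. By unique continuation $u_h=F$ in $\GO_0$. Hence
\beq\label{cauchy}
\nabla\cdot\Ge_0\nabla u_h=0\ \mbox{ in }\GO,\qquad u_h=h,\quad-\nu\cdot A\nabla u_h=\p_\nu h\ \mbox{ on }\GG_e .
\eeq
By uniqueness for the Cauchy problem, $u_h$ is determined by $h$, is linear in $h$, and is real for real $h$. By uniform boundedness,
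\beq\label{ub}
\|u_h\|_{H^1(\GO)}\le C\|h\|_{L^2(B_{R+4})}.
\eeq

\medskip
\noindent{\sl Step 1: $\GG_i$ is a fold.} Suppose not, and take $\GG'=\GG_i$. Write $u_h=v_h+\cE\phi_h$ in $\GO$, where $v_h=\cE(1_{\GG_e}h)$ and $\phi_h\in H'$. Note that $v_h=0$ in $\ol D$. By (\ref{cauchy}), $K'\phi_h=b_h$, where
$$(b_h,\psi)=\int_SA\nabla v_h\cdot\nabla\ol{\cE\psi}=\int_{\GG_i}\mu_h\ol\psi,\qquad\psi\in H',$$
and $\mu_h$ is the conormal derivative of $v_h$, outward from $S$.

Let $h\in\cP_n$ be normalized by $\int_SA\nabla v_h\cdot\nabla\ol{v_h}=1$, so that $\|h\|_{H^1(\GO)}\le C$. Then $\|\phi_h\|\le e^{C_1n}$ by (\ref{ub}), and $\|b_h\|_s\le C$ for small $s$ by (F1) and Lemma \ref{L1}(iii). Testing (\ref{cauchy}) with $\ol{v_h}$ gives $\int_\GO|\nabla h|^2=-1-(\phi_h,b_h)$, so
\beq\label{one}
|(\phi_h,b_h)|\ge1 .
\eeq

Choose $c_1>0$ so that $\Pi_{c_1n}$ has rank at most $n^2/2$ for large $n$. If $\Pi_{c_1n}b_h=0$, then $\|b_h\|\le Ce^{-c_2n}$ by Lemma \ref{L1}(i). Apply Proposition \ref{key} with $\eta<\min(c_2,1/2)$ and $M>C_1$. There is a normalized $h\in\cP_n$ with $\Pi_{c_1n}b_h=0$ and $b_h\in Z_n$. Writing $b_h=K'\phi+r$ as in (\ref{dec}), we find
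$$|(\phi_h,b_h)|=|(b_h,\phi)+(\phi_h,r)|\le Ce^{(\eta-c_2)n}+Ce^{(C_1-M)n}\to0 .$$
This contradicts (\ref{one}). So $\GG_i$ is a fold. The transmission conditions and uniqueness for the Cauchy problem now give
\beq\label{refl}
u_h\circ\Phi=u_h\quad\mbox{in a collar of $\GG_i$ in }S.
\eeq

\medskip
\noindent{\sl Step 2: a maximum principle.} We would like to cancel the shell against part of the core. But $\Phi$ need not continue to an embedding of $S$ in $D$, so we count sheets instead. The idea of identifying points by means of families of harmonic functions comes from Lassas and Uhlmann \cite{LaU}.

Continue $A|_S$ analytically to $\tilde S$, the union of $S$ and a thin two-sided neighborhood of $\GG_e$. By the Cauchy--Kovalevskaya theorem for linear equations, this neighborhood can be chosen so that all the $u_h|_S$ continue to solutions in $\tilde S$. Let $\cM$ be the disjoint union of $\tilde S$ and $D$, with the metric $g$. From now on $h$ is real and $u_h$ denotes the resulting harmonic function on $\cM$. Put
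$$\Psi=(u_{x_1},u_{x_2},u_{x_3}):\cM\to\R^3 .$$
On $\GG_e$ we have $\Psi=\mathrm{id}$ and $(\nabla\Psi)A\nu=-\nu$, so $\det\nabla\Psi<0$ there. By analyticity and (\ref{refl}), $\nabla\Psi$ is invertible on a dense subset of $\cM$.

An \emph{arrow} from $x$ to $y$ is a germ at $x$ of a local isometry $\theta$ of $\cM$ such that $\theta(x)=y$ and $u_h\circ\theta=u_h$ for all $h$. Arrows can be composed and inverted, and the germs of $\Phi$ are arrows. We claim:
\begin{quote}
For each $x\in\cM$ and each compact $\mathcal C\subset\cM$ there are a ball $O$ about $x$ and finitely many isometric maps $\theta_j:O\to\cM$ preserving all the $u_h$, such that every arrow from a point of $O$ to a point of $\mathcal C$ is a germ of exactly one $\theta_j$.
\end{quote}
To see this, take the radius $r$ of $O$ so small that the geodesic balls of radius $4r$ centered in $\ol O\cup\mathcal C$ are relatively compact normal balls. An arrow $\theta$ from $x'\in O$ to $y\in\mathcal C$ extends to a neighborhood of $\ol O$ as $\exp_y\circ\,d\theta\circ\exp_{x'}^{-1}$. By analyticity the extension preserves $g$ and all the $u_h$, and distinct extensions have distinct germs everywhere in $O$. If there were infinitely many, a sequence of distinct ones $\theta_k$ would converge in $C^1(O)$ to a map $\theta$ with $\Psi\circ\theta=\Psi$. Take $z\in O$ at which $\nabla\Psi$ is invertible. Then $\nabla\Psi$ is also invertible at $\theta(z)$, so $\Psi\circ\theta_k=\Psi\circ\theta$ forces $\theta_k=\theta$ near $z$ for large $k$. This contradiction proves the claim.

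Choose a smooth function $\chi$ on $D$ which vanishes near $\GG_i$ and equals $1$ outside a very thin collar of $\GG_i$. On $\tilde S$ put $\chi=-\chi\circ\Phi$ in the collar of $\GG_i$, $\chi=-1$ in the rest of $S$, and $\chi=0$ in $\tilde S\setminus S$. The support $\mathcal C$ of $\chi$ is compact in $\cM$ and contains $\GG_e$. Define
$$m(x)=\sum_{\theta}\chi(\theta(x)),$$
where the sum is over all arrows from $x$. By the claim this sum is locally finite, and $m(x)=m(y)$ whenever there is an arrow from $x$ to $y$.

Let $\Sigma$ be the set of points from which there is an arrow to $\GG_e$. It is closed, by the claim. Off $\Sigma$ the function $m$ is smooth, and $dm=\sum\theta^*d\chi$. Only arrows ending in the two collars of $\GG_i$ contribute. They cancel in pairs $\theta$, $\Phi\circ\theta$, because $\chi\circ\Phi=-\chi$. So $m$ is locally constant off $\Sigma$.

The only arrow from a point of $\GG_e$ to $\GG_e$ is the identity, since $\Psi$ is the identity on $\GG_e$ and is locally injective there. Hence, near $\GG_e$, the set $\Sigma$ coincides with $\GG_e$, and $m-\chi$ is smooth and therefore constant. So $m$ jumps by $1$ across $\GG_e$. It follows that the open set
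$$W=\{x\in\cM\setminus\Sigma:\ m(x)\ne0\}$$
contains a one-sided collar $N$ of $\GG_e$.

From each point of $W$ there is an arrow to a point of $W\cap\mathcal C$. So $\sup_Wu_h=u_h(x_*)$ for some $x_*\in\ol{W\cap\mathcal C}$. If $x_*\in\Sigma$, then $u_h(x_*)\le\max_{\GG_e}h$. Otherwise $x_*\in W$, so $u_h$ has a local maximum and is constant on $\cM$, and the same inequality holds. Applying this to $\pm h$ we obtain
\beq\label{max}
\sup_N|u_h|\le\max_{\GG_e}|h| .
\eeq

\medskip
\noindent{\sl Step 3: $\Psi$ is a folding map.} Let $\Lambda_N$ be the Dirichlet-to-Neumann map of $(N,A)$ on $\GG_e$, with zero data on the other boundary of $N$. Let $\Lambda_\GO$ be the Dirichlet-to-Neumann map of the Laplacian in $\GO$. By (\ref{cauchy}), the conormal derivative of $u_h$ on $\GG_e$, outward from $N$, is $-\Lambda_\GO h$ if $N\subset S$ and $\Lambda_\GO h$ otherwise. By (\ref{max}) and boundary regularity, it differs from $\Lambda_Nh$ by at most $C_k\max_{\GG_e}|h|$ in $C^k(\GG_e)$, for every $k$.

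Harmonic polynomials are dense in $C(\GG_e)$, by (F1) and (F4). Therefore $\Lambda_N+\Lambda_\GO$ is smoothing in the first case, and $\Lambda_N-\Lambda_\GO$ is smoothing in the second. The first case is impossible, because both principal symbols are positive. So by (F2) there is an isometry $\Theta$, fixing $\GG_e$ pointwise, from a collar in $(N,g)$ onto a collar in $\GO$ with the Euclidean metric. The functions $h\circ\Theta$ and $u_h$ have the same Cauchy data, so $\Psi=\Theta$ in this collar.

Thus $g=\nabla\Psi^t\nabla\Psi$ on an open subset of $\tilde S$. By analyticity this holds on $\tilde S$, and by (\ref{refl}) and analyticity it holds on $D$. The metrics of the shell and of the core extend analytically across $\GG_i$. Using the exponential map as above, so do the local isometries $\Psi|_S$ and $\Psi|_D$. By (\ref{refl}) they agree on $\GG_i$ and have opposite orientations. Hence $\det\nabla\Psi<0$ on $\ol S$ and $\det\nabla\Psi>0$ on $\ol D$. Since $A=(\det g)^{1/2}g^{-1}$, the map equal to $\Psi$ in $\ol\GO$ and to the identity in $\GO_0$ satisfies (\ref{pull}). \qed

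\appendix
\section{Cloaking of dipoles without a fold}

We show here that condition (b) of Theorem \ref{T1} cannot be replaced by the occurrence of CALR for a dipole at each point of an open set. Let $A_0=\mathrm{diag}(1,1,2)$, and let the permittivity be
\beq\label{ex}
I\ \mbox{ for }|x|>1,\qquad(-1+i\Gd)A_0\ \mbox{ for }r<|x|<1,\qquad2(-1+i\Gd)A_0\ \mbox{ for }|x|<r .
\eeq
The materials are homogeneous, so there is no fold.

\begin{prop}
Let $r>0$ be sufficiently small. Then (\ref{ex}) satisfies (a) with $\alpha=1$, and CALR occurs for the dipole $f=\p_3\delta_y$ whenever $|y|>1$ and $\zeta:=(y_1^2+y_2^2)^{1/2}/|y|^2>r$.
\end{prop}

\pf Let $\Lambda_+$ be the exterior Dirichlet-to-Neumann map of the unit sphere, so that $\Lambda_+Y_n^m=(n+1)Y_n^m$. We use the inner product $\int(\Lambda_+\phi)\ol\psi$ on $H^{1/2}(\p B_1)$. Let $\Lambda$ and $\Lambda_0$ be the Dirichlet-to-Neumann maps of $B_1$ for the coefficients $A$ and $A_0$. Put $\mathsf M=\Lambda_+^{-1}\Lambda-1$ and $\mathsf M_0=\Lambda_+^{-1}\Lambda_0-1$. The trace $\phi_\Gd$ of $V_\Gd$ on $\p B_1$ satisfies
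\beq\label{exeq}
\big(i\Gd-(1-i\Gd)\mathsf M\big)\phi_\Gd=b,\qquad E_\Gd=\Gd\big((1+\mathsf M)\phi_\Gd,\phi_\Gd\big),
\eeq
where $(b,\psi)=-\int f\,\ol{\cE\psi}$.

We first diagonalize $\mathsf M_0$. Set
$$x_1+ix_2=\sqrt{(1+\xi^2)(1-t^2)/2}\;e^{i\varphi},\qquad x_3=\xi t .$$
These are oblate spheroidal coordinates for $(x_1,x_2,x_3/\sqrt2)$, so $P_n^{|m|}(i\xi)P_n^{|m|}(t)e^{im\varphi}$ is a polynomial solution of $\nabla\cdot A_0\nabla v=0$. The unit sphere is $\xi=1$, and the conormal derivative there is $2\p_\xi$. Let $k=n-|m|$, and let $t_1,\dots,t_k$ be the zeros of the $|m|$-th derivative of the Legendre polynomial $P_n$. Logarithmic differentiation shows that $Y_n^m$ is an eigenfunction of $\Lambda_0$ with eigenvalue $|m|+\sum_j2/(1+t_j^2)$. Hence
$$\mathsf M_0Y_n^m=\frac{\sigma_{nm}}{n+1}Y_n^m,\qquad\sigma_{nm}=\sum_{j=1}^k\frac{1-t_j^2}{1+t_j^2}-1 .$$
We have $\sigma_{nm}=-1$ for $k=0$ and $\sigma_{nm}=0$ for $k=1$. For $k\ge2$, the identity $\sum t_j^2=k(k-1)/(2n-1)$ and Jensen's inequality give
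$$\sigma_{nm}\ge\frac{k(2n-k)}{2n+k-2}-1\ge ck\quad\mbox{unless }(n,m)=(2,0),$$
while $\sigma_{20}=0$.

Both operators preserve the sectors with a given $m$ and a given parity in $x_3$. In each sector the nonzero eigenvalues of $\mathsf M_0$ have modulus at least $\gamma_m=c/(|m|+1)$. In each odd sector the kernel is spanned by the unit vector $\psi_m$ proportional to $x_3(x_1\pm ix_2)^{|m|}$. The only other kernel element is $Y_2^0$.

Let $\mathsf T=\mathsf M-\mathsf M_0$, and let $v$ be the solution for $A_0$ in $B_1$ with boundary value $\phi$. By the Dirichlet principle,
$$\tfrac12\int_{B_r}A_0\nabla v\cdot\nabla\ol v\le(\mathsf T\phi,\phi)\le\int_{B_r}A_0\nabla v\cdot\nabla\ol v .$$
In a sector of index $m$ the function $v$ vanishes to order $|m|$ at the origin. So the norm $\tau_m$ of $\mathsf T$ on the sector is at most $2(\sqrt2\,r)^{2|m|+1}$. By homogeneity, $\omega_m:=(\mathsf T\psi_m,\psi_m)$ lies between $\frac12r^{2|m|+3}$ and $r^{2|m|+3}$. Fix $r$ so small that $\tau_m\le\gamma_m^2/8\le\gamma_m/8$ for all $m$. From now on constants may depend on $r$.

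In each odd sector $\mathsf M$ has exactly one eigenvalue $\lambda_m\in[0,\tau_m]$, and its other eigenvalues have modulus at least $\gamma_m/2$. Write the eigenvector as $\tilde\psi_m=\psi_m+w_m$ with $w_m\perp\psi_m$. Since $\mathsf T\ge0$, we have $\|\mathsf T\psi_m\|^2\le\tau_m\omega_m$. Projecting the eigenvalue equation onto $\psi_m^\perp$ and onto $\psi_m$ gives
$$\|w_m\|\le\frac{2}{\gamma_m}\sqrt{\tau_m\omega_m}\le Cr^{|m|},\qquad|\lambda_m-\omega_m|=|(w_m,\mathsf T\psi_m)|\le\frac{\omega_m}4 .$$
So $\lambda_m$ is comparable to $r^{2|m|}$. In the same way the eigenvalue arising from $Y_2^0$ is positive. Thus every eigenvalue in a sector of index $m$, other than $\lambda_m$, has modulus at least $c/(|m|+1)$. Since $b$ is smooth, these eigenvalues make a bounded contribution to $\phi_\Gd$.

The vector $\tilde\psi_m$ contains only harmonics of degree at least $|m|$. So $|\cE\tilde\psi_m(x)|\le C(r^2/2)^{|m|}$ for $|x|\ge R:=4/r^2$. By (\ref{exeq}), $V_\Gd$ is then bounded outside $B_R$ for each of the dipoles, and $\phi_\Gd$ is bounded for every source supported outside $B_R$. The latter proves (a).

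Finally, for $m\ge0$,
$$\p_3\frac{x_3(x_1+ix_2)^m}{|x|^{2m+3}}=\frac{(x_1+ix_2)^m}{|x|^{2m+3}}\Big(1-(2m+3)\frac{x_3^2}{|x|^2}\Big).$$
The normalizing factor of $\psi_m$ is comparable to $(m+1)^{1/4}$. So for the dipole and large $m$ we have $|(b,\tilde\psi_m)|\ge c\zeta^m-Cr^m\ge\frac c2\zeta^m$. Given $\Gd$, choose $m$ with $r^{2m+2}<\Gd\le r^{2m}$. Then (\ref{exeq}) gives
$$E_\Gd\ge\frac{c\,\Gd\,\zeta^{2m}}{\Gd^2+\lambda_m^2}\ge c\Big(\frac\zeta r\Big)^{2m}\to\infty\quad\mbox{as }\Gd\to0 .$$
This completes the proof. \qed

\end{document}
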